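\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\case}[1]{\medskip\noindent {\bf Case #1.}}
\newcommand{\e}{\hfill {\tiny $\blacksquare$}}

\title{{\bf A Dichotomy for Linear $\chi$-Bounds on $(P_t,H)$-Free Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $(P_t,H)$-free if neither the $t$-vertex path nor $H$ is among its induced subgraphs.
For every $t\ge 9$ we determine all graphs $H$ for which the chromatic number of $(P_t,H)$-free graphs
is bounded by a linear function of their clique number. This happens exactly when the complement of $H$
is an induced subgraph of the disjoint union of a matching and a star with one edge subdivided.
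For these $H$ the linear bound holds for every $t$. For each other $H$ there are an $\varepsilon>0$ and
$(P_9,H)$-free graphs of arbitrarily large clique number $\omega$ that need $\omega^{1+\varepsilon}$ colours.
The theorem accounts at once for the existence of linear $\chi$-binding functions when $H$ is the diamond,
$C_4$, the gem, the kite, the paraglider, the flag or the 4-wheel.
The upper bound rests on a reduction to prime graphs and a path argument in highly connected subgraphs.
The lower bound rests on recursive constructions in which a stable set is forced to receive many colours.
\end{abstract}

\section{Introduction}

Graphs here are finite and have no loops or parallel edges.
A graph $G$ {\em contains} $H$ when some induced subgraph of $G$ is isomorphic to $H$, and is {\em $H$-free} otherwise.
It is {\em $(H_1,\ldots,H_k)$-free} when it contains none of $H_1,\ldots,H_k$.
We write $P_t$, $C_t$ and $K_t$ for the path, the cycle and the complete graph with $t$ vertices, and
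$\overline{G}$ for the complement of $G$. The disjoint union of $G$ and $H$ is $G+H$, and that of $r$ copies of $G$ is $rG$.
The {\em join} $G\vee H$ arises from $G+H$ by adding all edges between $G$ and $H$.
The chromatic number and the clique number of $G$ are $\chi(G)$ and $\omega(G)$.
Following Gy\'arf\'as \cite{Gy87}, we call $f$ a {\em $\chi$-binding function} for a class closed under taking
induced subgraphs if $\chi(G)\le f(\omega(G))$ holds throughout the class.

Gy\'arf\'as \cite{Gy87} gave the $\chi$-binding function $(t-1)^{\omega-1}$ for $P_t$-free graphs,
and Oum \cite{Ou26} recently lowered the base further.
Nguyen \cite{Ng25} obtained a polynomial function for $t=5$, and Huang, Zhou and Zhou \cite{HZZ26}
a quasi-polynomial one for $t=6$. No linear function exists once $t\ge 5$.
A large literature therefore forbids a second graph $H$ and looks for a linear bound, usually for one pair $(P_t,H)$ at a time;
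see the surveys \cite{CK25,SR19}.
For instance, Cameron, Huang and Merkel \cite{CHM21} proved $\chi\le\omega+3$ for ($P_6$, diamond)-free graphs.
This was sharpened in \cite{GHJM23}, and the case of $P_7$ is treated in \cite{LW26}.
Linear bounds are also known for $(P_6,C_4)$-free graphs \cite{KM19}, and for $(P_5,H)$-free graphs when $H$ is
the gem, the kite, the paraglider, the flag or the 4-wheel (see \cite{CK25}).

Fewer results hold for every $t$. The path argument of Gy\'arf\'as allows one to add a dominating vertex to $H$,
which settles the gem and the diamond \cite{SR19}.
The work closest to ours is that of Nguyen and Oum \cite{NO26}, who bound the chromatic number in terms of Ramsey numbers
when $H$ is complete multipartite. Their bounds are linear when the parts have at most two vertices, as for $H=C_4$.
On the negative side, no linear bound exists if $\overline{H}$ has a cycle (compare \cite{BRSV19}) or contains $P_5$ \cite{FGMT95}.
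All of these results address instances of one problem.

\medskip
$\bullet$ For which graphs $H$ does the class of $(P_t,H)$-free graphs have a linear $\chi$-binding function?

\subsection*{Our Contributions}
We solve this problem for all $t\ge 9$. For $s\ge 1$, let $B_s$ be the tree obtained from the star $K_{1,s+1}$
by subdividing one edge once. Call a graph $H$ {\em tame} if $\overline{H}$ is an induced subgraph of $B_s+rK_2$
for some $s\ge 1$ and $r\ge 0$.

\begin{theorem}\label{thm:main}
Let $t\ge 9$ and let $H$ be a graph. The class of $(P_t,H)$-free graphs has a linear $\chi$-binding function
if and only if $H$ is tame.
\end{theorem}

Both directions hold in a stronger form. If $H$ is tame, the bound is linear for every $t$ (Theorem~\ref{thm:upper}).
This includes the diamond, $C_4$, the gem, the kite, the paraglider, the flag and the 4-wheel, whose complements are
$K_2+2K_1$, $2K_2$, $P_4+K_1$, $B_2$, $P_3+K_2$, $K_{1,3}+K_1$ and $2K_2+K_1$.
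We know of no earlier linear bound valid for all $t$ even for the kite.
If $H$ is not tame, then some $(P_9,H)$-free graphs of arbitrarily large clique number satisfy
$\chi\ge\omega^{1+\varepsilon}$, with $\varepsilon>0$ depending only on $H$ (Theorem~\ref{thm:lower}).
So for $t\ge 9$ the optimal $\chi$-binding function never has an intermediate order such as $\omega\log\omega$.
The criterion of Theorem~\ref{thm:main} is also correct for all $t\ge 6$ unless $\overline{H}$ is a disjoint union of paths,
and for all $t\ge 5$ when $H$ has at most five vertices.

Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:structure} describes the graphs that do not contain $\overline{B_s}$.
The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:conclude} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Let $G$ be a graph. The set of neighbours of a vertex $v$ is $N(v)$; it does not include $v$.
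We identify a set of vertices with the subgraph it induces.
Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is.
A vertex {\em distinguishes} two other vertices if it is adjacent to precisely one of them.
A set $X\subseteq V(G)$ is {\em homogeneous} if no vertex outside $X$ distinguishes two vertices of $X$.
The graph $G$ is {\em prime} if it has no homogeneous set $X$ with $1<|X|<|V(G)|$.
For example, $P_t$ and its complement are prime for $t\ge 4$.

An {\em anti-component} of $G$ is the vertex set of a component of $\overline{G}$, and $G$ is {\em anti-connected} if $\overline{G}$ is connected.
If a vertex outside an anti-connected set distinguishes two of its vertices, then it distinguishes two non-adjacent ones.
We call $G$ {\em critical} if deleting any vertex lowers its chromatic number.
A graph is {\em $k$-connected} if it has more than $k$ vertices and stays connected when fewer than $k$ vertices are deleted.
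Adding a vertex with at least $k$ neighbours to a $k$-connected graph gives a $k$-connected graph.

We use four known theorems.

\begin{theorem}[\cite{Gy87}]\label{thm:gy}
Let $t\ge 2$. Every $P_t$-free graph $G$ satisfies $\chi(G)\le (t-1)^{\omega(G)-1}$.
In particular, $\chi(G)\le t^m$ if $\omega(G)\le m$.
\end{theorem}

\begin{theorem}[\cite{Ga67}]\label{thm:gallai}
Let $G$ be a connected and anti-connected graph with at least two vertices. Then $V(G)$ has a partition into
at least two homogeneous sets such that choosing one vertex from each set gives a prime induced subgraph.
\end{theorem}

\begin{theorem}[\cite{GN22}]\label{thm:conn}
Let $k$ be a positive integer. Every graph with chromatic number at least $7k+1$ has a $k$-connected subgraph
with chromatic number at least $k$.
\end{theorem}

The subgraph in Theorem~\ref{thm:conn} can be taken to be induced, since restoring edges lowers neither parameter.

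\begin{theorem}[\cite{Er59}]\label{thm:erdos}
For every integer $g\ge 3$ there is a $\delta\in(0,1)$ with the following property. For arbitrarily large $n$, some $n$-vertex graph
has no cycle of length at most $g$ and no stable set of size more than $n^{1-\delta}$.
\end{theorem}

Let $S_{2,2}$ be the six-vertex tree with two adjacent vertices of degree three.

\begin{lemma}\label{lem:tame}
A graph $H$ is tame if and only if $\overline{H}$ is a $(P_5,2P_3,S_{2,2})$-free forest.
\end{lemma}

\begin{proof}
The forest $B_s+rK_2$ is $P_5$-free, has at most one vertex of degree more than two,
and has a vertex that lies in every $P_3$. This gives one direction.

Conversely, let $\overline{H}$ be a $(P_5,2P_3,S_{2,2})$-free forest. As it is $2P_3$-free, at most one component
has three or more vertices. Such a component has diameter at most three. So it is a star, or it consists of two adjacent vertices
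with leaves attached to each. In the second case one of the two vertices has a single leaf, because $S_{2,2}$ is excluded.
In both cases the component is an induced subgraph of some $B_s$.
\end{proof}

\section{Structure of $D_s$-Free Graphs}\label{sec:structure}

Fix $s\ge 1$ and put $D_s=\overline{B_s}$. Thus $D_s$ consists of a clique $A\cup\{b\}$ with $|A|=s$ and two further vertices $u$ and $y$,
where $N(u)=A$ and $N(y)=\{b\}$. The graph $D_1$ is $P_4$, and $D_2$ is the kite.
Let $G$ be a $D_s$-free graph. We prove three properties of $G$.

\begin{enumerate}[label=(\arabic*)]

\item Let $u$ and $b$ be non-adjacent vertices and let $K$ be a clique complete to $\{u,b\}$.
A vertex that distinguishes $u$ and $b$ has fewer than $s$ non-neighbours in $K$.\label{item:1}

Say $y$ is adjacent to $b$ and not to $u$. Then $y\notin K$. If $A$ is a set of $s$ non-neighbours of $y$ in $K$,
then $A\cup\{b,u,y\}$ induces $D_s$. \e

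\item If $G$ is prime, then $G$ does not contain $(K_{2s}+K_1)\vee 2K_1$.\label{item:2}

Suppose it does. Then there are a clique $Q$ of size $2s$ and a vertex $v$ anti-complete to $Q$ such that the set $X$
of vertices complete to $Q\cup\{v\}$ is not a clique. Let $T$ be an anti-component of $X$ with $|T|\ge 2$.
Since $G$ is prime and $v\notin T$, some vertex $y\notin T$ distinguishes two non-adjacent vertices of $T$.
Let $u$ be the one of them that is not adjacent to $y$.
All of $Q\cup\{v\}\cup(X\setminus T)$ is complete to $T$, so $y\notin Q\cup\{v\}\cup X$.
By \ref{item:1}, $y$ has more than $s$ neighbours in $Q$. Let $A$ consist of $s$ of them.

Suppose that $y$ is not adjacent to $v$. Then $y$ and $u$ are non-adjacent and complete to $A$,
while $v$ distinguishes them and is anti-complete to $A$. This contradicts \ref{item:1}.
So $y$ is adjacent to $v$. Since $y\notin X$, it has a non-neighbour $q\in Q$.
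Now $y$ and $q$ are non-adjacent and complete to $A$, and $v$ distinguishes them. This again contradicts \ref{item:1}. \e

\item If $G$ is critical and anti-connected, then no homogeneous set $T\ne V(G)$ contains a clique of size $s$.\label{item:3}

Suppose $T$ contains such a clique. Let $M$ be the set of vertices complete to $T$, and let $R=V(G)\setminus(T\cup M)$.
Then $R$ is anti-complete to $T$, and $R\neq\emptyset$ because $G$ is anti-connected.
Let $M_1,\ldots,M_p$ be the anti-components of $M$, with $p=0$ if $M$ is empty.
By \ref{item:1}, no vertex of $R$ distinguishes two non-adjacent vertices of $M$.
Also $T\cup(M\setminus M_i)$ is complete to $M_i$. Hence every $M_i$ is homogeneous in $G$.

Put $k=\chi(G)-1$ and take a $k$-colouring of $G-T$.
For each $i$, recolour $M_i$ with $\chi(M_i)$ of the colours that already appear on it.
The colouring stays proper since $M_i$ is homogeneous, and $M$ now receives $\sum_i\chi(M_i)=\chi(M)$ colours.
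As $G$ is critical and $R\ne\emptyset$, we have $\chi(T)+\chi(M)=\chi(T\cup M)\le k$.
So $T$ can be coloured with the colours absent from $M$. This gives a $k$-colouring of $G$, a contradiction. \e

\end{enumerate}

\section{The Linear $\chi$-Bound}\label{sec:upper}

This section proves that tameness is sufficient, for a path of any length.

\begin{theorem}\label{thm:upper}
Let $t\ge 2$, $s\ge 1$ and $r\ge 0$, and let $\overline{H}$ be an induced subgraph of $B_s+rK_2$.
Then every $(P_t,H)$-free graph $G$ satisfies
\[\chi(G)\le 32^{(r+1)(t+1)}\,t^{3s}\,\omega(G).\]
\end{theorem}

The plan is as follows. Excluding $K_m+K_1$ gives a linear bound (Lemma~\ref{lem:star}), and linear bounds survive when the excluded graph
is joined to $2K_1$ (Lemma~\ref{lem:join}). With Section~\ref{sec:structure}, these two facts handle $D_s$ (Lemma~\ref{lem:kite}).
Throughout, $t\ge 2$.

\begin{lemma}\label{lem:star}
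Let $m\ge 1$. Every $(P_t,K_m+K_1)$-free graph $G$ satisfies $\chi(G)\le t^m\omega(G)$.
\end{lemma}

\begin{proof}
Let $K$ be a maximum clique. No vertex is complete to $K$, so the sets $V(G)\setminus N(v)$ with $v\in K$ cover $V(G)$.
Each has clique number at most $m$, and hence is $t^m$-colourable by Theorem~\ref{thm:gy}.
\end{proof}

The next lemma grows a path in the manner of Gy\'arf\'as \cite{Gy87}. The vertices that could stop the path form a clique,
and high connectivity lets the path avoid them. Highly connected subgraphs are an established tool in this area (see \cite{PTT16}).
We claim no novelty for that idea, nor for the complete multipartite case of Theorem~\ref{thm:upper}, which is covered by \cite{NO26}.

\begin{lemma}\label{lem:path}
Let $\tau$ be a positive integer and let $G$ be a $P_t$-free graph with $\omega(G)\le\tau$.
Suppose that $\chi(N(x)\cap N(y))\le\tau$ for every two non-adjacent vertices $x$ and $y$.
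Then $\chi(G)<32^{t+1}\tau$.
\end{lemma}

\begin{proof}
For an induced subgraph $J$ of $G$, let
\[X(J)=\bigl\{x\in V(G):\ \chi(J-N(x))<\tfrac12(\chi(J)-\tau)\bigr\}.\]

\begin{claim}\label{cl:clique}
The set $X(J)$ is a clique, and so $|X(J)|\le\tau$.
\end{claim}

\begin{proof}
If $x,y\in X(J)$ are distinct and non-adjacent, then
\[\chi(J)\le\chi(J-N(x))+\chi(J-N(y))+\chi(N(x)\cap N(y))<\chi(J),\]
which is absurd.
\end{proof}

\begin{claim}\label{cl:core}
Let $c\ge 3$ be an integer. Every induced subgraph of $G$ with chromatic number at least $32c\tau$ has
a $4c\tau$-connected induced subgraph $J$ with $\chi(J)\ge 4c\tau$. Moreover,
$\chi(J-N(x))\ge(c+2)\tau$ for all $x\in V(G)\setminus X(J)$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{thm:conn} with $k=4c\tau$. For $x\notin X(J)$ we have
$\chi(J-N(x))\ge\frac12(4c-1)\tau\ge(c+2)\tau$.
\end{proof}

\begin{claim}\label{cl:grow}
Let $j\ge 1$, let $F$ be a $(\tau+1)$-connected induced subgraph of $G$, and let $v\in V(F)$ satisfy $\chi(F-N(v))\ge 32^j\tau$.
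Then $v$ is an end of an induced path of $F$ with at least $j$ vertices.
\end{claim}

\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. Let $j\ge 2$ and $c=32^{j-1}$.
Apply Claim~\ref{cl:core} to $F-N(v)$ to obtain $J$. The vertex $v$ is isolated in $F-N(v)$,
so $v\notin V(J)$ and $v$ is anti-complete to $J$. In particular $v\notin X(J)$.

Put $J_0=J-X(J)$. By Claim~\ref{cl:clique}, $J_0$ is $(4c-1)\tau$-connected and $F-X(J)$ is connected.
Let $P=p_0,p_1,\ldots,p_\ell,q$ be a shortest path in $F-X(J)$ from $p_0=v$ to $V(J_0)$.
Then $P$ is induced, $\ell\ge 1$, and $q$ is the only vertex of $P$ in $J_0$.
The vertices $p_0,\ldots,p_{\ell-1}$ are anti-complete to $J_0$.
We now choose an induced subgraph $F'$ of $F$ and a vertex $v'\in V(F')$.

\case{1} The vertex $p_\ell$ has at least $\tau+1$ neighbours in $J_0$.

Let $F'$ be induced by $V(J_0)\cup\{p_\ell\}$, and let $v'=p_\ell$. Then $F'$ is $(\tau+1)$-connected.

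\case{2} The vertex $p_\ell$ has at most $\tau$ neighbours in $J_0$.

Let $F'$ be obtained from $J_0$ by deleting all neighbours of $p_\ell$ except $q$, and let $v'=q$.
Then $F'$ is $(4c-2)\tau$-connected, and hence $(\tau+1)$-connected.

\medskip
In both cases $v'\notin X(J)$, and $F'$ includes all but at most $2\tau$ vertices of $J$. Claim~\ref{cl:core} gives
\[\chi(F'-N(v'))\ge\chi(J-N(v'))-2\tau\ge c\tau.\]
By induction, $v'$ is an end of an induced path $P'$ of $F'$ with at least $j-1$ vertices.
There is at least one vertex before $v'$ on $P$. All such vertices lie outside $F'$ and are anti-complete to $F'-v'$.
So following $P$ from $v$ to $v'$ and continuing along $P'$ gives an induced path with at least $j$ vertices.
\end{proof}

Suppose now that $\chi(G)\ge 32^{t+1}\tau$. Apply Claim~\ref{cl:core} to $G$ with $c=32^t$ to obtain $J$.
As $J$ has more than $\tau$ vertices, there is a vertex $v\in V(J)\setminus X(J)$, and $\chi(J-N(v))\ge 32^t\tau$.
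Claim~\ref{cl:grow} with $F=J$ and $j=t$ shows that $G$ contains $P_t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:join}
Let $c$ be a positive integer. If all $(P_t,H)$-free graphs satisfy $\chi\le c\,\omega$,
then all $(P_t,H\vee 2K_1)$-free graphs satisfy $\chi\le 32^{t+1}c\,\omega$.
\end{lemma}

\begin{proof}
Let $G$ be a non-empty $(P_t,H\vee 2K_1)$-free graph. The common neighbours of two non-adjacent vertices of $G$ induce a $(P_t,H)$-free graph.
So Lemma~\ref{lem:path} applies with $\tau=c\,\omega(G)$.
\end{proof}

\begin{lemma}\label{lem:kite}
Every $(P_t,D_s)$-free graph $G$ satisfies $\chi(G)\le 32^{t+1}t^{3s}\omega(G)$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Then $G$ has at least two vertices and is critical, so it is connected.
It is also anti-connected, because both $\chi$ and $\omega$ are additive under joins.
Let $T_1,\ldots,T_n$ be the homogeneous sets given by Theorem~\ref{thm:gallai}, choose $v_i\in T_i$ for each $i$,
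and let $G'$ be the prime graph induced by $v_1,\ldots,v_n$.

By \ref{item:3} and Theorem~\ref{thm:gy}, each $T_i$ has a $t^s$-colouring.
By \ref{item:2}, $G'$ does not contain $(K_{2s}+K_1)\vee 2K_1$.
So Lemmas~\ref{lem:star} and~\ref{lem:join} give a colouring of $G'$ with at most $32^{t+1}t^{2s}\omega(G)$ colours.
Assign to each $v\in T_i$ the pair formed by the colour of $v_i$ in $G'$ and the colour of $v$ in $T_i$.
If there is an edge between $T_i$ and $T_j$ with $i\ne j$, then $v_iv_j$ is an edge. Hence this is a proper colouring of $G$.
It uses at most $32^{t+1}t^{3s}\omega(G)$ colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The complement of $B_s+rK_2$ is obtained from $D_s$ by taking the join with $2K_1$ a total of $r$ times.
It contains $H$, so $G$ does not contain it. Start from Lemma~\ref{lem:kite} and apply Lemma~\ref{lem:join} $r$ times.
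\end{proof}

\section{Graphs with Superlinear Chromatic Number}\label{sec:lower}

Call a class {\em superlinear} if, for some $\varepsilon>0$, it has members $G$ of arbitrarily large clique number
with $\chi(G)\ge\omega(G)^{1+\varepsilon}$. Such a class has no linear $\chi$-binding function.

\begin{theorem}\label{thm:lower}
Let $H$ be a graph that is not tame. The class of $(P_t,H)$-free graphs is superlinear in each of the following cases:
\begin{enumerate}[(a)]
\item $t\ge 9$;
\item $t\ge 6$, and $\overline{H}$ is not a disjoint union of paths with at most four vertices each;
\item $t\ge 5$, and $H$ has at most five vertices.
\end{enumerate}
\end{theorem}

We start with the two known obstructions \cite{BRSV19,FGMT95}, and include the short proofs.

\begin{lemma}\label{lem:known}
If $\overline{H}$ has a cycle or contains $P_5$, then the class of $(P_5,H)$-free graphs is superlinear.
\end{lemma}

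\begin{proof}
Suppose first that $\overline{H}$ has a cycle. Let $G$ be the complement of an $n$-vertex graph given by Theorem~\ref{thm:erdos} with $g=|V(H)|$.
Then $G$ is $H$-free and has no stable set of size three, so it is also $P_5$-free.
Moreover $\chi(G)\ge n/2$ and $\omega(G)\le n^{1-\delta}$, whence $\chi(G)\ge\frac12\omega(G)^{1+\delta}$.
By Ramsey's theorem, $\omega(G)$ tends to infinity with $n$.

Suppose next that $\overline{H}$ contains $P_5$. Let $G_0=K_1$. Form $G_k$ from $C_5$ by replacing each vertex with a copy of $G_{k-1}$,
two copies being complete or anti-complete according to the adjacency in $C_5$.
A prime induced subgraph of $G_k$ lies in one copy or has at most one vertex in each.
So, by induction, $G_k$ contains neither $P_5$ nor $\overline{P_5}$, and it is $H$-free.
It has $5^k$ vertices, and its largest cliques and largest stable sets have size $2^k$. Thus $\chi(G_k)\ge(5/2)^k$.
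\end{proof}

The other obstructions come from one operation, which is related to the construction of Zykov \cite{Zy49}.
Let $S$ and $Z$ be graphs and let $\mathcal{U}$ be a non-empty family of non-empty stable sets of $S$.
We obtain $S\langle\mathcal{U},Z\rangle$ from $S$ by adding, for each $U\in\mathcal{U}$, a new copy $Z_U$ of $Z$ and making it complete to $U$.
No other edges are added.

A {\em cross} in a graph consists of disjoint sets $A$, $B$, $\{u\}$ and $\{v\}$ of vertices such that
\begin{itemize}
\item $A\cup B$ is a clique, $|A|\ge 2$ and $|B|\ge 2$;
\item $u$ is complete to $A$ and anti-complete to $B$;
\item $v$ is complete to $B$ and anti-complete to $A$.
\end{itemize}
The vertices $u$ and $v$ may or may not be adjacent. In the complement of each of $2P_3$, $S_{2,2}$ and $K_{1,3}+P_3$,
the whole vertex set forms a cross. Here $u$ and $v$ are the two vertices that are not leaves of the forest.

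\begin{lemma}\label{lem:operation}
The graph $G=S\langle\mathcal{U},Z\rangle$ has the following properties.
\begin{enumerate}[(i)]
\item $\omega(G)=\max\{\omega(S),\omega(Z)+1\}$.
\item If $t\ge 4$ and both $Z$ and $S\langle\mathcal{U},K_1\rangle$ are $P_t$-free, then $G$ is $P_t$-free.
\item Every cross of $G$ lies in $S$ or in a single copy $Z_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A clique that meets $Z_U$ lies in $Z_U\cup U$ and has at most one vertex in $U$. This gives (i).
Each $Z_U$ is homogeneous and $P_t$ is prime. So an induced $P_t$ lies in one copy or has at most one vertex in each copy, which gives (ii).

For (iii), take a cross $(A,B,u,v)$. A vertex outside $S$ has at most one neighbour in any clique of $S$.
So if $A\cup B$ lies in $S$, then so do $u$ and $v$. Otherwise $A\cup B$ meets some $Z_U$ and has at most one vertex outside it.
Then both $A$ and $B$ meet $Z_U$. Each of $u$ and $v$ therefore distinguishes two vertices of $Z_U$, and so belongs to $Z_U$.
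No vertex of $A\cup B$ is adjacent to both $u$ and $v$, so none is in $U$. Hence the cross lies in $Z_U$.
\end{proof}

We write $[m]=\{1,\ldots,m\}$.

\begin{lemma}\label{lem:tree}
For every $m\ge 1$ there is a $(P_9,\overline{2P_3},\overline{S_{2,2}})$-free graph $G_m$ with $\omega(G_m)=m$ and $\chi(G_m)\ge\binom{m+1}{2}$.
\end{lemma}

\begin{proof}
Let $G_1=K_1$, and let $m\ge 2$. The vertices of $S$ are the sequences of elements of $[m]$ whose length is between $1$ and $m$.
Two sequences are adjacent if they have the same length and differ only in the last term. Thus every component of $S$ is a clique of size $m$.
For each sequence $x$ of length $m$, let $U_x$ be the set of its $m$ non-empty prefixes. This is a stable set.
Let $\mathcal{U}$ be the family of all sets $U_x$, and put $G_m=S\langle\mathcal{U},G_{m-1}\rangle$.

By Lemma~\ref{lem:operation}(i), $\omega(G_m)=m$. A disjoint union of cliques has no cross.
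So by Lemma~\ref{lem:operation}(iii) and induction, $G_m$ has no cross, and it contains neither $\overline{2P_3}$ nor $\overline{S_{2,2}}$.

Consider any colouring of $G_m$. We build a sequence term by term so that its non-empty prefixes have distinct colours.
If $i<m$ terms have been chosen, the $m$ extensions by one term form a clique. So one of them has a colour that is not on the $i$ prefixes.
This yields a set $U_x$ with $m$ colours, none of which appears on the copy of $G_{m-1}$ attached to it.
Hence $\chi(G_m)\ge\chi(G_{m-1})+m\ge\binom{m+1}{2}$.

By Lemma~\ref{lem:operation}(ii), it remains to show that $S\langle\mathcal{U},K_1\rangle$ is $P_9$-free.
Write $z_x$ for the vertex attached to $U_x$. Let $P$ be an induced path, and suppose that it has three vertices outside $S$.
Choose $z_w,z_x,z_y$ in this order along $P$, with no other vertex outside $S$ between them.
Let $a$ and $b$ be the neighbours of $z_x$ on $P$ in the directions of $z_w$ and $z_y$, respectively.
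Both are prefixes of $x$, and by symmetry we may assume that $a$ is the shorter one.
The vertices of $P$ strictly between $z_x$ and $z_y$ lie in one component of $S$.
They include $b$ and a prefix $b'$ of $y$, where possibly $b'=b$.
Now $b$ and $b'$ agree except perhaps in the last term, so $a$ is a prefix of $b'$ and hence of $y$.
Thus $a$ is adjacent to $z_y$, although $P$ is induced.

So $P$ has at most two vertices outside $S$. Deleting them leaves at most three subpaths, each within a clique.
Therefore $P$ has at most $2+3\cdot 2=8$ vertices.
\end{proof}

\begin{lemma}\label{lem:grid}
For every $m\ge 1$ there is a $(P_6,\overline{S_{2,2}},\overline{K_{1,3}+P_3})$-free graph $G_m$ with $\omega(G_m)=m$ and $\chi(G_m)\ge\binom{m+1}{2}$.
\end{lemma}

\begin{proof}
Let $G_1=K_1$. For $m\ge 2$ put $k=\chi(G_{m-1})+m$. Let $S$ have vertex set $[k]\times[m]$,
with $(i,a)$ adjacent to $(j,b)$ exactly when $i\ne j$ and $a\ne b$.
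The sets $\{i\}\times[m]$ are its {\em rows} and the sets $[k]\times\{a\}$ are its {\em columns}.
Every stable set of $S$ lies in a row or in a column.
Let $\mathcal{U}$ be the family of rows, and put $G_m=S\langle\mathcal{U},G_{m-1}\rangle$. Then $\omega(G_m)=m$.

The non-neighbours of a vertex of $S$ are covered by one row and one column, so $S$ is $(K_3+K_1)$-free.
Both $\overline{S_{2,2}}$ and $\overline{K_{1,3}+P_3}$ contain $K_3+K_1$.
By Lemma~\ref{lem:operation}(iii) and induction, $G_m$ contains neither of them.

Consider any colouring of $G_m$. A colour used twice in one row is used in no other row.
So if every row repeats a colour, at least $k$ colours are used. Otherwise some row has $m$ colours,
and the copy of $G_{m-1}$ attached to it needs $\chi(G_{m-1})$ others. In both cases at least $k$ colours are used,
and thus $\chi(G_m)\ge\binom{m+1}{2}$.

It remains to show that $S\langle\mathcal{U},K_1\rangle$ is $P_6$-free. Write $z_i$ for the vertex attached to row $i$,
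and suppose that $P=p_1,\ldots,p_6$ is an induced path.

\case{1} Some $z_i$ is an interior vertex of $P$.

Let $(i,a)$ and $(i,b)$ be its neighbours on $P$. Any other vertex of $P$ in $S$ is outside row $i$, and so is adjacent to one of these two.
Hence all vertices at distance at least three from $z_i$ along $P$ are outside $S$, and are pairwise non-adjacent.
So $P$ has at most three vertices on either side of $z_i$, and we may assume that
\[P=z_j,\ x,\ (i,a),\ z_i,\ (i,b),\ y\]
with $x,y\in V(S)$. As $x$ is not adjacent to $(i,b)$, we have $x=(j,b)$. Likewise $y$ is in column $a$.
Since $x$ and $y$ are non-adjacent, $y=(j,a)$. But then $y$ is adjacent to $z_j$, a contradiction.

\case{2} The vertices $p_2,\ldots,p_5$ are in $S$.

Suppose that $p_1=z_i$. Then $p_2$ is in row $i$, while $p_4$ and $p_5$ are not.
Being non-adjacent to $p_2$, both $p_4$ and $p_5$ are in the column of $p_2$. This is impossible, as they are adjacent.
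So $p_1\in V(S)$, and by symmetry $p_6\in V(S)$.
Now the stable sets $\{p_1,p_3,p_5\}$ and $\{p_1,p_3,p_6\}$ both lie in the unique row or column through $p_1$ and $p_3$.
Hence $p_5$ and $p_6$ are non-adjacent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:known}, we may assume that $\overline{H}$ is a $P_5$-free forest.
By Lemma~\ref{lem:tame}, $\overline{H}$ then contains $2P_3$ or $S_{2,2}$.
These graphs have six vertices, so case (c) cannot arise.
In case (a), the graphs of Lemma~\ref{lem:tree} are $(P_t,H)$-free, and $\binom{m+1}{2}\ge m^{3/2}$.

In case (b), $\overline{H}$ has a vertex of degree at least three, so some component contains $K_{1,3}$.
If $\overline{H}$ does not contain $S_{2,2}$, then this component is an induced subgraph of some $B_s$, as in the proof of Lemma~\ref{lem:tame}.
Since $H$ is not tame, another component then contains $P_3$.
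So $\overline{H}$ contains $S_{2,2}$ or $K_{1,3}+P_3$, and the graphs of Lemma~\ref{lem:grid} are $(P_t,H)$-free.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}(a).

\section{Conclusion}\label{sec:conclude}

For $t\ge 9$, the class of $(P_t,H)$-free graphs has a linear $\chi$-binding function precisely when
$\overline{H}$ is a $(P_5,2P_3,S_{2,2})$-free forest. Graphs with no induced $P_4$ are perfect, so only $5\le t\le 8$ remain,
and for these our classification is incomplete.
For $6\le t\le 8$, the undecided graphs $H$ are those whose complement is a disjoint union of paths with at most four vertices each,
at least two of which have three or more vertices. The smallest is $\overline{2P_3}$.
For $t=5$, the undecided graphs are the complements of the $P_5$-free forests that contain $2P_3$ or $S_{2,2}$.
It is possible that all of these give linear bounds.

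The constant in Theorem~\ref{thm:upper} is far from optimal, and the theorem does not recover sharp results such as those of \cite{CHM21,KM19}.
It would be interesting to know whether, for each tame $H$, the constant can be made polynomial in $t$.

\end{document}
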